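\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\fleq}{\preccurlyeq}
\newcommand{\lu}{\fleq^{\scriptscriptstyle LU}}
\newcommand{\Post}{\operatorname{Post}}
\newcommand{\Extra}{\operatorname{Extra}}
\newcommand{\last}{\operatorname{last}}

\begin{document}

\title{\textbf{An approximation scheme for reachability in timed automata
with diagonal constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Forward analysis of timed automata meets two obstacles when guards may
compare clocks with each other: extrapolation of zones is unsound, and the
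simulation tests that replace it are coNP-hard. We show that both obstacles
disappear when guards are given a margin $\delta$, at a price governed by the
ratio of the largest constant $M$ to $\delta$.

Our main result is a pruning test that looks at only
$2\lfloor M/\delta\rfloor+3$ diagonal constraints at a time. It discards every
zone that is discarded by the simulation for the guards and their
$\delta$-tightened copies. It causes no false alarm, and it finds an accepting
run whenever some accepting run meets its diagonal guards with margin
$\delta$. The error grows neither with the number of clocks nor with the
number of pruning steps. For fixed $M/\delta$, the running time is polynomial
in the size of the automaton and of its simulation graph. No algorithm achieves
this without a margin unless P $=$ NP, and the exponent is optimal up to a
logarithmic factor under the Exponential Time Hypothesis.

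The method extends to liveness. We also prove that classical extrapolation,
with a constant $O(M^2/\delta)$, is correct on every automaton that stays safe
when its guards are enlarged by $\delta$. The positive results rest on a
Helly-type theorem for timed paths.
\end{abstract}

\section{Introduction}

A timed automaton~\cite{AD94} measures time with real-valued \emph{clocks},
which its transitions can test and reset. A test such as $x\le 4$ bounds the
time since an event. A \emph{diagonal constraint} such as $x-y\le 4$ bounds the
time between two past events. Diagonal constraints can be
eliminated~\cite{BPDG98}, but in general only at an exponential
cost~\cite{BC05}, so one would like to analyse them directly.

Reachability is usually checked by a forward enumeration of \emph{zones}, which
are sets of clock valuations defined by difference constraints. The enumeration
must be pruned in order to terminate, and for diagonal-free automata there are
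two good ways to do so. One can enlarge zones by
\emph{extrapolation}~\cite{DT98,BBLP06}. One can also discard a zone that is
\emph{simulated} by a stored one, which takes quadratic time to
test~\cite{HSW16}.

Diagonal constraints damage both methods. Bouyer~\cite{Bouyer04} found an
automaton on which every extrapolation with finite range raises a false alarm.
Gastin, Mukherjee and Srivathsan~\cite{GMS18} then gave a correct simulation
and proved that its failure is NP-complete to detect. In their largest
experiment it stored over a hundred times fewer zones than the elimination of
diagonals, yet ran sixteen times longer. They asked for efficient methods that
retain the reduction in zones. Their later simulation~\cite{GMS19} is much
faster in practice, but its test is still hard~\cite{BGHSS22}. The question
that remains is whether the running time can be made polynomial in the number
of zones that the simulation needs.

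We answer this question. Let $M$ be the largest constant of the automaton and
let $\delta$ be a \emph{margin}. Let $W$ be the number of zones that the
simulation-based algorithm may store, when the simulation respects each
diagonal guard and its copy tightened by $\delta$.

On the positive side, it is enough to try the diagonal constraints
$k=2\lfloor M/\delta\rfloor+3$ at a time, with the quadratic diagonal-free test
for each choice. The resulting algorithm stores at most $W$ zones. Every run
that it reports is real, and it reports one whenever some accepting run
satisfies its diagonal guards with margin $\delta$
(Theorem~\ref{thm:main}). Other guards need no margin and may be equalities.
Applied to the automaton with diagonal guards enlarged by $\delta$, the same
algorithm produces proofs of safety. A variant handles infinite runs
(Theorem~\ref{thm:live}).

On the negative side, no exact algorithm runs in time polynomial in the input
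and $W$ unless P $=$ NP. Under the Exponential Time Hypothesis, our exponent
$O(M/\delta)$ cannot be improved by more than a logarithmic factor
(Theorem~\ref{thm:hard}). These bounds apply to all algorithms, whether or not
they use zones.

The margin also repairs extrapolation. With the constant
$K=M(2\lfloor M/\delta\rfloor+5)$, every alarm of the classical algorithm is a
real run of the automaton with all guards enlarged by $\delta$
(Theorem~\ref{thm:extra}). So a false alarm that persists for all $K$, as in
Bouyer's example, can occur only in a model that becomes unsafe under every
enlargement, however small.

The main difficulty is that a long run passes through many pruning steps, and
each step could add an error. We avoid this by carrying a property that is
preserved exactly: \emph{any $h$ of the diagonal guards still to come can be
tightened by $\delta$}. When $h\delta>M$, this property holds as soon as it
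holds for every $2h+1$ of those guards (Theorem~\ref{thm:helly}). The reason is
that the events of a path are totally ordered, so a long cycle of constraints
can always be cut into two halves at a cost of about $M$.

\textbf{Related work:} The simulation that we approximate is the one
of~\cite{GMS19}, and so is the idea of testing it by intersecting zones with
diagonal constraints. Our test bounds the number of constraints intersected at
once, in the spirit of local consistency for constraint
satisfaction~\cite{Freuder78}. That non-simulation is witnessed by a negative
cycle, possibly a long one, was shown in~\cite{GMS18}. Other treatments of
diagonal constraints split zones~\cite{BY04} or refine an
abstraction~\cite{BLR05}. Enlarged guards come from the theory of
robustness~\cite{Puri00,DDMR08}, tightened guards from~\cite{SBM14}, and
two-sided relaxed decision problems appear in~\cite{GAC12}. The constraint
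graph of a path is classical~\cite{AIKY95}, and its total order was exploited
in~\cite{AGJK19} to express feasibility in logic. Approximate Helly theorems
that are independent of the dimension are known for Euclidean
space~\cite{ABMT20}. Ours is an exact statement about ordered difference
constraints, with a different proof.

\textbf{Organization of the paper:} Section~\ref{sec:prelim} recalls zones and
simulations. Section~\ref{sec:helly} proves the Helly-type theorem.
Section~\ref{sec:algo} gives the pruning test and the algorithms, and
Section~\ref{sec:extra} treats extrapolation. The lower bounds are in
Section~\ref{sec:hard}.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be a set of $n$ clocks, and let $0$ be an additional symbol. A
\emph{valuation} is a map $v:X\to\mathbb{R}_{\ge0}$, extended by $v(0)=0$. The
valuation $v+e$ adds the delay $e\ge0$ to all clocks of $X$, and $[R]v$ sets
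the clocks of $R\subseteq X$ to zero. An \emph{atomic constraint} has the form
$x-y\lleq c$, with distinct $x,y\in X\cup\{0\}$, ${\lleq}\in\{<,\le\}$ and
$c\in\mathbb{Z}$. It is \emph{diagonal} if $x,y\in X$. A \emph{guard} is a
conjunction of atomic constraints, and a \emph{zone} is the set of valuations
that satisfy a guard.

\begin{definition}[Timed automaton]
A timed automaton $\Aa=(Q,X,\Delta,q_0,F)$ has a finite set of states $Q$, an
initial state $q_0$, accepting states $F$, and a finite set $\Delta$ of
transitions $(q,g,R,q')$, where $g$ is a guard and $R\subseteq X$.
\end{definition}

A \emph{path} is a finite or infinite sequence of consecutive transitions
$t_i=(q_{i-1},g_i,R_i,q_i)$. It is \emph{feasible from} a valuation $v_0$ if
there are delays $e_i\ge0$ such that $v_{i-1}+e_i\models g_i$ for all $i$,
where $v_i=[R_i](v_{i-1}+e_i)$. It is feasible from a zone if it is feasible
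from some valuation of the zone. A path is just \emph{feasible} if it starts in
the initial state and is feasible from the zero valuation. We use these terms
also for paths whose guards have been altered. An \emph{accepting run} is a
finite feasible path that ends in $F$, together with its delays. The automaton
is \emph{safe} if it has no accepting run.

Throughout, $d$ is the number of distinct diagonal constraints of $\Aa$, and
$M\ge1$ bounds the absolute values of its constants. To \emph{tighten}
$x-y\lleq c$ by $\delta$ is to replace it by $x-y\lleq c-\delta$. For
$\eta\in\mathbb{Z}$, the automaton $\Aa^{\eta}$ is obtained by replacing each
\emph{diagonal} constraint $x-y\lleq c$ by $x-y\lleq c+\eta$. We identify its
transitions with those of $\Aa$. Unless stated otherwise, $\delta$ is a positive
integer. Smaller margins are obtained by scaling all constants.

\smallskip
\textbf{Reachability algorithm.} Let $Z_0$ be the zone in which all clocks are
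equal. For $t=(q,g,R,q')$, the set
\[
\Post_t(Z)=\{[R]v+e \mid v\in Z,\ v\models g,\ e\ge0\}
\]
is a zone. Zones are stored as difference bound matrices, on which $\Post_t$
takes polynomial time and intersection with an atomic constraint takes time
$O(n^2)$~\cite{BY04}. For a finite path $\rho$ from $q_0$, let $Z_\rho$ be the
result of applying the operators $\Post_t$ along $\rho$ to $Z_0$. A path
$\sigma$ is feasible from $Z_\rho$ if and only if $\rho\sigma$ is feasible.

The algorithm uses a \emph{pruning test} $\sqsubseteq_q$ on zones for each
state $q$. It starts by storing the node $(q_0,Z_0)$. It then processes, in any
order, each pair of a stored node $(q,Z)$ and a transition $t=(q,g,R,q')$:
\begin{description}
\item[Step 1.] Compute $Y=\Post_t(Z)$.
\item[Step 2.] Store $(q',Y)$, unless $Y$ is empty or $Y\sqsubseteq_{q'}Z'$ for
some stored node $(q',Z')$.
\end{description}
When no pair is left, it answers ``yes'' if an accepting state has been stored,
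and ``no'' otherwise. Every stored zone is $Z_\rho$ for a feasible path $\rho$.
So ``yes'' is correct whatever the test.

\smallskip
\textbf{The simulation.} We recall the relation of~\cite{GMS19}, in the form
that uses $LU$-bounds. Write $\varphi[R]$ for the constraint $\varphi$ with the
clocks of $R$ replaced by $0$. A \emph{guard map} for $\Aa$ assigns to each
state a finite set $\Gg(q)$ of atomic constraints. For each transition
$(q,g,R,q')$, the set $\Gg(q)$ must contain the atomic constraints of $g$, and
also $\varphi[R]$ for every $\varphi\in\Gg(q')$ that mentions a clock of
$X\setminus R$. The least common guard map of $\Aa$ and $\Aa^{-\delta}$ is
computed in polynomial time by saturation.

Given a guard map, let $\Dd(q)$ be the set of diagonal constraints in $\Gg(q)$,
and put
\[
L_q(x)=\max\{-c\mid (0-x\lleq c)\in\Gg(q)\},\qquad
U_q(x)=\max\{c\mid (x-0\lleq c)\in\Gg(q)\},
\]
with $\max\emptyset=-\infty$. We write $v\lu_q v'$ if, for all $x\in X$,
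\begin{equation}\label{eq:lu}
v'(x)<v(x)\ \Rightarrow\ v'(x)>L_q(x),
\qquad
v'(x)>v(x)\ \Rightarrow\ v(x)>U_q(x).
\end{equation}
Negative bounds have the same effect as $-\infty$. We write $v\fleq_q v'$ if
$v\lu_q v'$ and $v'$ satisfies every constraint of $\Dd(q)$ that $v$ satisfies.
Each of these relations holds between zones $Z$ and $Z'$ if every $v\in Z$ is
related to some $v'\in Z'$.

\begin{theorem}[\cite{BBLP06,HSW16}]\label{thm:lu}
The test $Z\lu_q Z'$ takes $O(n^2)$ arithmetic operations. The equivalence
``$Z\lu_q Z'$ and $Z'\lu_q Z$'' has finitely many classes of zones.
\end{theorem}

Let $W(\Aa,\delta)$ be the largest number of nodes that the reachability
algorithm can store, over all processing orders, when it prunes with $\fleq$
for the least common guard map of $\Aa$ and $\Aa^{-\delta}$. Thus $W(\Aa,0)$
refers to the guards of $\Aa$ alone. One checks from the definitions that the
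earlier simulation of~\cite{GMS18}, built from the same guards, is contained in
$\fleq$. So a test that prunes whenever $\fleq$ does also prunes whenever that
simulation does.

\smallskip
\textbf{Distance graphs of paths.} An edge $a\to b$ with label $(\lleq,c)$
stands for the constraint $\tau_b-\tau_a\lleq c$ on real variables. Its
\emph{weight} is $c$ if $\lleq$ is $\le$, and $c-\varepsilon$ if $\lleq$ is $<$,
where $\varepsilon$ is a positive infinitesimal. The weight $w(C)$ of a walk $C$
is the sum of the weights of its edges. The constraints of a graph are
satisfiable if and only if no cycle has negative weight~\cite{BY04}.

\begin{definition}[Timeline graph]
A \emph{timeline graph with bound $M$} is a distance graph on vertices
$0,1,\dots,m$, with loops and parallel edges allowed. It has an \emph{order
edge} $i\to i-1$ of weight $0$ for each $i\ge1$. Its other edges, called
\emph{guard edges}, have constants of absolute value at most $M$.
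\end{definition}

A path $t_1\cdots t_m$ from $q_0$ has a timeline graph in which $\tau_i$ is the
time of $t_i$ and $\tau_0$ is the starting time. For $x\in X$, let $\last_i(x)$
be the largest $j<i$ such that $t_j$ resets $x$, or $0$ if there is none. Let
$\last_i(0)=i$. When $t_i$ is taken, $x$ has the value
$\tau_i-\tau_{\last_i(x)}$. So an occurrence of $x-y\lleq c$ in $t_i$ gives a
guard edge $\last_i(x)\to\last_i(y)$ with label $(\lleq,c)$. The path is
feasible if and only if this graph has no negative cycle.

\section{A Helly theorem for timed paths}
\label{sec:helly}

Fix a timeline graph $\Gamma$ with bound $M$, and a set $T$ of its guard edges,
which we call \emph{marked}. Marked edges on a walk are counted with
multiplicity. One can go from any vertex to any smaller one at no cost, along
order edges. This lets us cut a closed walk in two.

\begin{lemma}\label{lem:split}
Let $C$ be a closed walk with $j\ge2$ marked edges, and let
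$p=\lfloor j/2\rfloor$. There are closed walks $C_1$ and $C_2$, each with
between $p-1$ and $p+1$ marked edges, such that
\[
w(C_1)+w(C_2)\le w(C)+M+1 .
\]
\end{lemma}

\begin{proof}
Write $C$ as $u_0\to u_1\to\dots\to u_\ell=u_0$. For $s\le t$, the
\emph{window} $(s,t)$ is the part of $C$ from position $s$ to position $t$. Its
\emph{complement} is the rest of $C$, which leads from $u_t$ through
$u_\ell=u_0$ to $u_s$. Choose $b$ such that the window $(0,b)$ has exactly $p$
marked edges. Then $(b,\ell)$ has $p$ or $p+1$.

We slide the window from $(0,b)$ to $(b,\ell)$, increasing one of $s,t$ by one
at each step. If $s=b$ we increase $t$, and if $t=\ell$ we increase $s$.
Otherwise we increase $t$ when the window has $p$ marked edges, and $s$ when it
has $p+1$. Once $s=b$ or $t=\ell$, the number of marked edges moves
monotonically to its final value. So every window has $p$ or $p+1$ marked
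edges, and every complement has between $p-1$ and $p+1$.

The integer $u_t-u_s$ is $u_b-u_0$ at the start and $u_0-u_b$ at the end. Hence
there are two consecutive windows, $(s,t)$ and $(s',t')$ in one order or the
other, with $u_t\ge u_s$ and $u_{t'}\le u_{s'}$. Let $C_1$ be the window $(s,t)$
followed by order edges from $u_t$ down to $u_s$. Let $C_2$ be the complement
of $(s',t')$ followed by order edges from $u_{s'}$ down to $u_{t'}$.

Order edges are unmarked and have weight $0$. The two windows differ by a
single edge $e$, so $w(C_1)+w(C_2)=w(C)\pm w(e)$. Finally,
$|w(e)|\le M+\varepsilon<M+1$.
\end{proof}

For $S'\subseteq S\subseteq T$, let $\Gamma[S,S']$ be the graph obtained by
deleting the edges of $T\setminus S$ and lowering the weights of the edges of
$S'$ by $\delta$. All unmarked edges are kept.

\begin{theorem}\label{thm:helly}
Let $\delta$ and $h$ be positive integers with $h\delta>M$. The following are
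equivalent.
\begin{enumerate}
\item For every $S'\subseteq T$ with $|S'|\le h$, the graph $\Gamma[T,S']$ has
no negative cycle.
\item For all $S'\subseteq S\subseteq T$ with $|S'|\le h$ and $|S|\le 2h+1$,
the graph $\Gamma[S,S']$ has no negative cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
Deleting edges creates no cycle, so (1) implies (2). Assume (2). We show by
induction on $j$ that every closed walk $C$ of $\Gamma$ with $j$ marked edges
satisfies
\begin{equation}\label{eq:reserve}
w(C)\ \ge\ \delta\cdot\min(j,h).
\end{equation}

Let $j\le 2h+1$. Suppose first that $C$ is a simple cycle. Let $S$ be its set
of marked edges, and let $S'\subseteq S$ have size $\min(j,h)$. In
$\Gamma[S,S']$ the cycle has weight $w(C)-\delta|S'|$, which is not negative.
This gives~\eqref{eq:reserve}. A general closed walk decomposes into simple
cycles with $j_1,j_2,\dots$ marked edges, where $\sum_i j_i=j$. Since
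$\sum_i\min(j_i,h)\ge\min(j,h)$, it satisfies~\eqref{eq:reserve} too.

Let $j\ge 2h+2$. The walks $C_1,C_2$ of Lemma~\ref{lem:split} each have at
least $h$ and fewer than $j$ marked edges. By induction, and since
$M+1\le h\delta$,
\[
w(C)\ \ge\ w(C_1)+w(C_2)-(M+1)\ \ge\ 2h\delta-h\delta\ =\ h\delta .
\]

Now let $|S'|\le h$. A simple cycle with $j$ marked edges contains at most
$\min(j,h)$ edges of $S'$. By~\eqref{eq:reserve}, its weight in $\Gamma[T,S']$
is not negative. This proves (1).
\end{proof}

The bound $2h+1$ does not depend on the length of the path, on the number of
clocks, or on the number of unmarked constraints.

\section{A polynomial test in place of the simulation}
\label{sec:algo}

For a set $S$ of constraints, $Z\cap S$ denotes the zone of those valuations of
$Z$ that satisfy all of $S$.

\begin{definition}[Level-$k$ test]
We write $Z\fleq^k_q Z'$ if $Z\cap S\ \lu_q\ Z'\cap S$ for every
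$S\subseteq\Dd(q)$ with $|S|\le k$.
\end{definition}

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item If $Z\fleq_q Z'$ then $Z\fleq^k_q Z'$. The converse holds when
$k\ge|\Dd(q)|$.
\item The test $Z\fleq_q^k Z'$ takes $O((|\Dd(q)|+1)^k\,n^2)$ arithmetic
operations.
\item $W(\Aa,\delta)$ is finite. With the same guard map, the reachability
algorithm that prunes with $\fleq^k$ stores at most $W(\Aa,\delta)$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v\in Z\cap S$ and $v\fleq_q v'\in Z'$, then $v'\in Z'\cap S$ and
$v\lu_q v'$. For the converse, given $v\in Z$, take for $S$ the set of all
constraints of $\Dd(q)$ that $v$ satisfies.

(2) There are at most $(|\Dd(q)|+1)^k$ sets $S$. Enumerated depth first, each
costs two intersections with an atomic constraint and one use of
Theorem~\ref{thm:lu}.

(3) By (1), two zones simulate each other if their intersections with every
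$S\subseteq\Dd(q)$ are equivalent for $\lu_q$. By Theorem~\ref{thm:lu} there
are finitely many classes of mutual simulation, and at most one node is stored
per state and class. So $W(\Aa,\delta)$ is finite.

Now take an execution with $\fleq^k$, and list the pairs whose processing
stored a node. Let the algorithm with $\fleq$ process just these pairs first,
in the same order. By (1), it stores the same nodes.
\end{proof}

The level-$k$ test is in general not a simulation: it can discard a zone from
which some path is feasible in favour of a zone from which that path is not.
We now identify paths that are never lost.

\begin{definition}[Flexible paths]
A finite path $\sigma$ is \emph{$h$-flexible from $Z$} if, for every set of at
most $h$ occurrences of diagonal constraints in $\sigma$, tightening these
occurrences by $\delta$ gives a path that is feasible from $Z$.
\end{definition}

The empty set is allowed, so a flexible path is feasible from $Z$. Different
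sets may use different valuations and delays. The next lemma is stated with a
parameter $\eta$; only $\eta=0$ is needed for reachability.

\begin{lemma}\label{lem:exchange}
Let $\eta\in\{0,\delta\}$, let $\Gg$ be a guard map for both $\Aa^\eta$ and
$\Aa^{\eta-\delta}$, and suppose that $h\delta>M+\eta$ and $k\ge2h+1$. Let
$\rho$ be a feasible path of $\Aa$ that ends in $q$, and let $Z$ be a zone with
$Z\fleq^k_q Z_\rho$. Then every path $\sigma$ of $\Aa^\eta$ from $q$ that is
$h$-flexible from $Z$ is $h$-flexible from $Z_\rho$.
\end{lemma}

\begin{proof}
Take the timeline graph of $\rho\sigma$, which has bound $M+\eta$. Mark the
edges that come from diagonal constraints of $\sigma$. The conclusion is then
statement (1) of Theorem~\ref{thm:helly}, so it suffices to prove statement
(2).

Let $\sigma'$ be obtained from $\sigma$ by keeping at most $2h+1$ occurrences of
diagonal constraints, tightening at most $h$ of these, and deleting the others.
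We must show that $\sigma'$ is feasible from $Z_\rho$. As $\sigma$ is
$h$-flexible from $Z$, the path $\sigma'$ is feasible from some $v\in Z$. Fix
delays that witness this.

At an occurrence of a constraint in $\sigma'$, call a clock of $X$ \emph{old} if
no earlier transition of $\sigma'$ resets it. Call all other clocks, and $0$,
\emph{new}. By the definition of guard maps, a constraint with at least one old
clock belongs to $\Gg(q)$ once its new clocks are replaced by $0$.

Let $S$ be the set of constraints that occur in $\sigma'$ with two old clocks.
Then $S\subseteq\Dd(q)$ and $|S|\le k$. The difference of two old clocks keeps
its initial value, so $v\in Z\cap S$. Hence there is $v'\in Z_\rho\cap S$ with
$v\lu_q v'$.

We run $\sigma'$ from $v'$ with the same delays, and check each occurrence of a
constraint $x-y\lleq c$. For a new clock $z$, let $\theta_z\ge0$ be the time
from the start of $\sigma'$ to its latest reset, and let $\theta_0$ be the time
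from the start to the occurrence.
\begin{itemize}
\item If both clocks are new, $x-y$ has the same value in both runs.
\item If both are old, the constraint is in $S$, so it holds.
\item If only $x$ is old, we know that $v(x)+\theta_y\lleq c$ and
$c\le U_q(x)$. So $v(x)\le U_q(x)$, and~\eqref{eq:lu} gives $v'(x)\le v(x)$.
Hence $v'(x)+\theta_y\lleq c$.
\item If only $y$ is old, we know that $-\theta_x-v(y)\lleq c$ and
$-c\le L_q(y)$. By~\eqref{eq:lu}, either $v'(y)\ge v(y)$ or
$v'(y)>L_q(y)\ge-c$. In both cases $-\theta_x-v'(y)\lleq c$.
\end{itemize}
So $\sigma'$ is feasible from $v'\in Z_\rho$.
\end{proof}

The lemma loses nothing: $h$ and $\delta$ are the same before and after the
exchange of zones. It can therefore be applied any number of times along a run.

\begin{theorem}\label{thm:main}
Let $k=2\lfloor M/\delta\rfloor+3$. Run the reachability algorithm on $\Aa$,
pruning with $\fleq^k$ for the least common guard map of $\Aa$ and
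$\Aa^{-\delta}$.
\begin{enumerate}
\item If it answers ``yes'', then $\Aa$ has an accepting run.
\item If it answers ``no'', then $\Aa^{-\delta}$ is safe.
\item It stores at most $W(\Aa,\delta)$ nodes, and each test takes
$O((2d+1)^k n^2)$ arithmetic operations. The total time is polynomial in
$|\Aa|$, $W(\Aa,\delta)$ and $(2d+1)^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1) holds for every pruning test. Item (3) follows from
Lemma~\ref{lem:level} and $|\Dd(q)|\le 2d$. The numbers involved have
polynomial size, since each stored zone comes from a path of length at most
$W(\Aa,\delta)$.

For (2), let $h=\lfloor M/\delta\rfloor+1$, so that $h\delta>M$ and $k=2h+1$.
Let $t_1\cdots t_m$ be feasible in $\Aa^{-\delta}$, with states
$q_0,\dots,q_m$ and $q_m\in F$. We show by induction on $i$ that some node
$(q_i,Z_i)$ is stored such that $t_{i+1}\cdots t_m$, as a path of $\Aa$, is
$h$-flexible from $Z_i$.

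For $i=0$ we take the initial node. The path is feasible even with all its
diagonal constraints tightened.

Suppose the claim holds for some $i<m$, and let $Y=\Post_{t_{i+1}}(Z_i)$. By
tightening only occurrences after $t_{i+1}$, we see that $t_{i+2}\cdots t_m$ is
$h$-flexible from $Y$. In particular $Y$ is not empty. If $(q_{i+1},Y)$ is
stored, we are done. Otherwise $Y\fleq^k_{q_{i+1}}Z_{i+1}$ for a stored node
$(q_{i+1},Z_{i+1})$. This zone is $Z_\rho$ for some feasible $\rho$, and
Lemma~\ref{lem:exchange} with $\eta=0$ gives the claim for $i+1$.

For $i=m$ we find that an accepting state is stored, so the answer is ``yes''.
\end{proof}

\textbf{Proving safety.} Apply Theorem~\ref{thm:main} to $\Aa^{\delta}$, for
which $k=2\lfloor M/\delta\rfloor+5$ suffices. The answer ``no'' now proves
that $\Aa$ itself is safe, and it is given whenever $\Aa^\delta$ is safe. The
two executions together thus decide reachability in $\Aa$ with certainty,
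except possibly when $\Aa^{-\delta}$ is safe and $\Aa^{\delta}$ is not.

\smallskip
\textbf{Liveness.} To preserve cycles, we merge a zone only with an equivalent
one. Take the least common guard map of $\Aa^{-\delta}$, $\Aa$ and
$\Aa^{\delta}$, and let $k=2\lfloor M/\delta\rfloor+5$. Run the algorithm on
$\Aa$ with the test ``$Y\fleq^k_{q'}Z'$ and $Z'\fleq^k_{q'}Y$''. Whenever
$Y=\Post_t(Z)$ is not empty, draw an edge labelled $t$ from $(q,Z)$ to the new
node $(q',Y)$, or to one stored node $(q',Z')$ that passed the test. Call the
resulting graph $\Hh$.

By Lemma~\ref{lem:level}, each test takes $O((3d+1)^kn^2)$ operations, and
$\Hh$ has at most one node for each state and class of mutual simulation among
reachable zones.

\begin{theorem}\label{thm:live}
Every finite or infinite path that is feasible in $\Aa^{-\delta}$ labels a path
of $\Hh$ from its initial node. Every label of a path of $\Hh$ from its initial
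node is feasible in $\Aa^{\delta}$.
\end{theorem}

\begin{proof}
Let $h=\lfloor M/\delta\rfloor+2$, so that $h\delta>M+\delta$ and $k=2h+1$. For
finite paths, the first statement follows from the induction in the proof of
Theorem~\ref{thm:main}.

For the second, let $(q_0,Z_0),\dots,(q_m,Z_m)$ be a path of $\Hh$ with labels
$t_1,\dots,t_m$. We show by downward induction on $i$ that $t_{i+1}\cdots t_m$,
as a path of $\Aa^\delta$, is $h$-flexible from $Z_i$. For $i=m$ this says that
$Z_m$ is not empty.

Assume the claim for $i+1$. The zone $Y=\Post_{t_{i+1}}(Z_i)$ is the zone of a
feasible path of $\Aa$, and $Z_{i+1}\fleq^k_{q_{i+1}}Y$. By
Lemma~\ref{lem:exchange} with $\eta=\delta$, the path $t_{i+2}\cdots t_m$ of
$\Aa^\delta$ is $h$-flexible from $Y$. The zone $Y$ was computed with the guard
of $t_{i+1}$ in $\Aa$. That guard implies the guard of $t_{i+1}$ in
$\Aa^\delta$, whichever of its diagonal constraints we tighten by $\delta$. The
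claim for $i$ follows. The case $i=0$ gives feasibility in $\Aa^\delta$.

The graph $\Hh$ is deterministic, so an infinite sequence labels a path if all
its prefixes do. An infinite path of a timed automaton is feasible if all its
prefixes are, by K\"onig's lemma on the finite region graph. (Regions refined by
the diagonal guards form a time-abstract bisimulation~\cite{AD94,BY04}.) So both
statements extend to infinite paths.
\end{proof}

Hence a B\"uchi condition can be checked on $\Hh$. If $\Hh$ has no reachable
accepting cycle, then $\Aa^{-\delta}$ has no B\"uchi run. If it has one, then
$\Aa^\delta$ has a B\"uchi run. To require that time diverges, first apply the
construction of~\cite{TYB05}, which adds no diagonal constraint.

\section{Extrapolation is sound up to a margin}
\label{sec:extra}

For a non-empty zone $Z$, let $\Extra_K(Z)$ be the intersection of all atomic
constraints that hold throughout $Z$ and have a constant of absolute value at
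most $K$. The classical algorithm replaces each non-empty successor $Y$ by
$\Extra_K(Y)$, and prunes by inclusion. It terminates, and its answer ``no'' is
always correct~\cite{DT98,Bouyer04}. With diagonal constraints, its answer
``yes'' can be wrong.

In this section $\delta>0$ is rational, and $\widehat{\Aa}$ is obtained by
adding $\delta$ to the constant of \emph{every} atomic constraint of $\Aa$. Put
$k=2\lfloor M/\delta\rfloor+5$.

\begin{lemma}\label{lem:core}
Let $\pi$ be a finite path from $q_0$ that is not feasible in $\widehat{\Aa}$.
Then there are at most $k$ occurrences of atomic constraints in $\pi$ such that
$\pi$, with its guards in $\Aa$, remains infeasible when all other occurrences
are deleted.
\end{lemma}

\begin{proof}
After scaling, $\delta$ is an integer. The timeline graph of $\pi$ in
$\widehat{\Aa}$ has bound $M+\delta$. Mark all its guard edges and let
$h=\lfloor M/\delta\rfloor+2$. Statement (1) of Theorem~\ref{thm:helly} fails
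for $S'=\emptyset$. So some $\Gamma[S,S']$ with $|S|\le 2h+1=k$ has a negative
cycle. Then so does $\Gamma[S,S]$, and its guard edges carry the constants of
$\Aa$.
\end{proof}

\begin{theorem}\label{thm:extra}
Let $K\ge M(2\lfloor M/\delta\rfloor+5)$. If the classical algorithm with
$\Extra_K$ answers ``yes'' on $\Aa$, then $\widehat{\Aa}$ has an accepting run.
In particular, the algorithm is correct on $\Aa$ whenever $\widehat{\Aa}$ is
safe.
\end{theorem}

\begin{proof}
The answer ``yes'' comes from a path $\pi=t_1\cdots t_m$ to an accepting state
for which all zones $Z_i=\Extra_K(\Post_{t_i}(Z_{i-1}))$ are defined and
non-empty. Suppose that $\pi$ is not feasible in $\widehat{\Aa}$. Let $\pi'$ be
the infeasible path with at most $k$ atomic constraints given by
Lemma~\ref{lem:core}. Let $Y_i$ be the exact zone after the first $i$
transitions of $\pi'$, so that $Y_0=Z_0$ and $Y_m=\emptyset$.

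If $Y_i$ is not empty, it is defined by constants of absolute value at most
$K$. To see this, extend the timeline graph of these $i$ transitions by a
vertex $i+1$ for the current time. The projection of a satisfiable system of
difference constraints is described by its shortest paths~\cite{BY04}. So $Y_i$
is defined by bounding each $x-y$ by the least weight of a path from
$\last_{i+1}(x)$ to $\last_{i+1}(y)$, when such a path exists. A shortest path
can be taken simple. It then has at most $k$ guard edges, and its constant has
absolute value at most $kM\le K$.

We deduce by induction that $Z_i\subseteq Y_i$. If $Z_{i-1}\subseteq Y_{i-1}$,
then $\Post_{t_i}(Z_{i-1})\subseteq Y_i$, since the guards of $\pi'$ are weaker
than those of $\pi$. So $Y_i$ is not empty, and $\Extra_K$ retains all the
constraints that define it. For $i=m$ this contradicts $Y_m=\emptyset$.
\end{proof}

The two methods pay for precision in different ways. Extrapolation keeps a
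quadratic inclusion test, but needs a margin on all guards and a constant $K$
that may increase the number of zones. Theorem~\ref{thm:main} keeps the number
of zones within $W(\Aa,\delta)$ and pays in the exponent of the test.

\section{The margin and the exponent are necessary}
\label{sec:hard}

The hardness of a simulation test does not exclude an algorithm that avoids the
test and is still polynomial in $W$. We now exclude such algorithms. In the
\emph{margin problem} one is given $\Aa$, with constants in unary. One must
answer ``yes'' if $\Aa^{-1}$ has an accepting run, and ``no'' if $\Aa$ is safe.
Any exact reachability algorithm solves this problem, and so does
Theorem~\ref{thm:main} with $\delta=1$.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item If the margin problem can be solved in time polynomial in $|\Aa|$ and
$W(\Aa,1)$, then $\mathrm{P}=\mathrm{NP}$.
\item If it can be solved in time $f(M)\cdot(|\Aa|\cdot W(\Aa,1))^{g(M)}$, with
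$f$ and $g$ computable and $g(M)=o(M/\log M)$, then the Exponential Time
Hypothesis fails.
\item If it can be solved for $M=10$ in time polynomial in $|\Aa|$ and
$W(\Aa,0)$, then $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

Item (3) shows that $W(\Aa,\delta)$ cannot be replaced by $W(\Aa,0)$ in
Theorem~\ref{thm:main}. The tightened constraints have to be counted.

\subsection{Reduction from subgraph isomorphism}

In \emph{Partitioned Subgraph Isomorphism} we are given a pattern graph with
$m$ edges and no isolated vertex, and a host graph on $\{1,\dots,N\}$ whose
vertices are partitioned into one class for each pattern vertex. We must pick a
vertex in each class so that all pattern edges are mapped to host edges. The
problem is NP-hard, as it contains the multicoloured clique problem.
Marx~\cite{Marx10} proved that an algorithm with running time
$f(m)\,N^{o(m/\log m)}$ would refute the Exponential Time Hypothesis.

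We rewrite an instance as a system of inequalities. Each pattern edge becomes a
\emph{variable}, whose \emph{values} are the host edges between its two
classes. We may assume that every variable $a$ has a value, and we number its
values $1,\dots,N_a$. For each pattern vertex, arrange the incident edges in a
cycle. Require that the endpoint which each of them selects in the class of
this vertex is at most the endpoint selected by the next one. These
inequalities hold exactly when all the endpoints agree. We obtain $r=2m$
inequalities
\[
f_i(u_{a_i})\le f'_i(u_{b_i})\qquad(i=1,\dots,r),
\]
where $u_a$ is the value of variable $a$ and the functions $f_i,f'_i$ take
values in $\{1,\dots,N\}$. The system has a solution if and only if the
instance is positive.

\smallskip
\textbf{Clocks.} Let $\kappa\ge2$ be an integer, to be chosen later. Inequality
$i$ has a \emph{left probe} for each value of $a_i$, and a \emph{right probe}
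for each value of $b_i$. Every probe thus has a variable and a value. It
\emph{agrees} with an assignment that gives this value to this variable.

A probe $p$ has two clocks $x_p,y_p$ and a diagonal constraint
$\psi_p:\ x_p-y_p\ge\kappa$. We call $x_p-y_p$ its \emph{gap}. There are two
further clocks $z$ and $z'$.

We build two chains of transitions, $P$ and $P'$. Each is completed by two
closing transitions. The first resets $z$ and $z'$, and the second has the
guard $z>5\kappa$. The largest constant will be $M=5\kappa$, so all clocks
exceed $M$ at the end of either chain.

\smallskip
\textbf{Construction of $P$.} For each variable $a$ in turn, $P$ has
transitions $e_{a,0},\dots,e_{a,N_a}$. The first resets $z$, and the last has
the guard $z\le\kappa+1$. For a probe $p$ with variable $a$ and value $u$, the
clock $x_p$ is reset by $e_{a,u-1}$ and $y_p$ by $e_{a,u}$.

The chain resets every clock, and it tests $z$ only after resetting it. So it
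leads from every non-empty zone to the same zone $Z$. Since
$2\kappa>\kappa+1$, at most one of the delays between $e_{a,0}$ and $e_{a,N_a}$
can be $\kappa$ or more. Any one of them can be $\kappa+1$. Hence:
\begin{description}
\item[(Z1)] For each $v\in Z$ there is an assignment that agrees with all
probes $p$ such that $v\models\psi_p$.
\item[(Z2)] For each assignment there is $v\in Z$ in which all agreeing probes
have gap $\kappa+1$.
\end{description}

\textbf{Construction of $P'$.} This chain starts with two transitions
$\beta_0,\omega_0$. Then, for $i=1,\dots,r$, it has the transitions
\[
\alpha_i,\ \mu_{i,1},\ \dots,\ \mu_{i,N},\ \beta_i,\ \omega_i .
\]
Every $\beta_i$ resets $z$ and every $\omega_i$ resets $z'$. The guard of
$\omega_0$ is $z=2\kappa$. For $i\ge1$, the guard of $\alpha_i$ is $z=3\kappa$
and that of $\omega_i$ is $z'=5\kappa$. In addition, $\omega_r$ requires
$z>2\kappa$.

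For the left probe $p$ of inequality $i$ with value $u$, the clock $x_p$ is
reset by $\alpha_i$ and $y_p$ by $\mu_{i,f_i(u)}$. For the right probe $p$ with
value $u'$, the clock $x_p$ is reset by $\mu_{i,f'_i(u')}$ and $y_p$ by
$\beta_i$. Let $Z'$ be the zone at the end of $P'$.

Let $\ell_i$ be the time from $\alpha_i$ to $\beta_i$, and $\lambda_i$ the time
from $\beta_i$ to $\omega_i$. The guards say that $\lambda_0=2\kappa$, that
$\lambda_i=\lambda_{i-1}+2\kappa-\ell_i$, and that $\lambda_r>2\kappa$. So every
timing of $P'$ satisfies
\begin{equation}\label{eq:budget}
\ell_1+\dots+\ell_r<2\kappa r .
\end{equation}
Conversely, non-negative lengths $\ell_i$ that satisfy~\eqref{eq:budget} are
realised by a timing provided that all $\lambda_i$ lie in $[0,3\kappa]$. The
transitions $\mu_{i,1},\dots,\mu_{i,N}$ can then be placed anywhere, in order,
between $\alpha_i$ and $\beta_i$.

\begin{lemma}\label{lem:budget}
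Let either $\kappa=2r$ and $\gamma=\kappa+1$, or $\kappa=\gamma=2$. For every
$i_0$, the chain $P'$ has a timing with $\ell_{i_0}=\gamma$ and
$\ell_i=2\gamma$ for $i\ne i_0$. Consequently, for every assignment that
violates an inequality, there is $v'\in Z'$ in which all agreeing probes have
gap $\gamma$.
\end{lemma}

\begin{proof}
The lengths sum to $(2r-1)\gamma$. In the first case this is $2\kappa r-1$.
There $\lambda_i-\lambda_{i-1}$ is $\kappa-1$ for $i=i_0$ and $-2$ otherwise, so
all $\lambda_i$ lie in $[\kappa,3\kappa]$. In the second case the sum is
$2\kappa r-2$, and each $\lambda_i$ is $2\kappa$ or $3\kappa$. So the timing
exists.

Let the assignment violate inequality $i_0$ with the values $u,u'$, so that
$f_{i_0}(u)>f'_{i_0}(u')$. For $i\ne i_0$, place all $\mu_{i,j}$ midway between
$\alpha_i$ and $\beta_i$. Every probe of inequality $i$ then has gap $\gamma$.
Place $\mu_{i_0,j}$ at the time of $\alpha_{i_0}$ for $j\le f'_{i_0}(u')$, and
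at the time of $\beta_{i_0}$ for larger $j$. Both agreeing probes of inequality
$i_0$ then have gap $\gamma$.
\end{proof}

\textbf{Construction of $\Aa$.} The chain $P'$ leads from the initial state to
a state $s_0$, and the chain $P$ leads from $s_0$ back to $s_0$. There are
further states $s_1,\dots,s_r$, and only $s_r$ is accepting.

For each pair of values with $f_i(u)\le f'_i(u')$, there is a transition from
$s_{i-1}$ to $s_i$. Its guard is $\psi_p\land\psi_{p'}$, where $p$ and $p'$ are
the left probe with value $u$ and the right probe with value $u'$ of inequality
$i$. It resets the clocks of all probes of inequality $i$. For both choices of
$\kappa$, the automaton is built in polynomial time.

\begin{lemma}\label{lem:reduction}
If the system has a solution, then $\Aa^{-1}$ has an accepting run. Otherwise
$\Aa$ is safe, and moreover $W(\Aa,1)\le|Q|$ when $\kappa=2r$, and
$W(\Aa,0)\le|Q|$ when $\kappa=2$.
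\end{lemma}

\begin{proof}
Suppose there is a solution. The chain $P'$ is feasible by
Lemma~\ref{lem:budget}. Follow it by $P$, timed as in (Z2), and then by the
transitions that the solution selects. Every probe that is tested has gap
$\kappa+1$, so this is an accepting run of $\Aa^{-1}$.

Suppose there is no solution. We first describe what follows $(s_0,Z')$. If
$f_i(u)\le f'_i(u')$, the gaps of the two corresponding probes measure
non-overlapping parts of the interval from $\alpha_i$ to $\beta_i$. So the guard
of any transition into $s_i$ forces $\ell_i\ge2\kappa$. Conversely, if
$\ell_i\ge2\kappa$, moving all $\mu_{i,j}$ to the midpoint satisfies all these
guards. After the transition, no clock depends on the times of the $\mu_{i,j}$.

The zone reached in $s_i$ from $(s_0,Z')$ therefore does not depend on the
transitions chosen from $s_0$ to $s_i$. It comes from exactly those timings of
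$P'$ that have $\ell_1,\dots,\ell_i\ge2\kappa$. By~\eqref{eq:budget}, it is
empty for $i=r$. Nor can $s_r$ be reached from $(s_0,Z)$: by (Z1), all probes
tested on the way would agree with one assignment, and it would be a solution.
So $\Aa$ is safe.

Next we show that $Z\fleq_{s_0}Z'$. All clocks exceed $M$ in both zones, so
$v\lu_{s_0}v'$ for all $v\in Z$ and $v'\in Z'$. Given $v\in Z$, take the
assignment from (Z1). It violates an inequality, so Lemma~\ref{lem:budget} gives
$v'\in Z'$ with gap $\gamma$ on every probe $p$ such that $v\models\psi_p$. For
$\kappa=2r$, the valuation $v'$ satisfies both $\psi_p$ and its tightened copy
for these probes. For $\kappa=2$ it satisfies $\psi_p$, and the guard map of
$\Aa$ alone contains no tightened copy. In both cases $v\fleq_{s_0}v'$.

Finally, consider any processing order. The chain $P$ can be entered only from
$s_0$, so $(s_0,Z')$ is stored before $(s_0,Z)$ is computed. The latter node is
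then discarded. Thus $s_0$ carries one node. So does at most every state inside
a chain, as it has a single incoming transition. By the description above, each
$s_i$ carries at most one node as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Build $\Aa$ with $\kappa=2r$ for items (1) and (2), and with $\kappa=2$ for item
(3). Run the assumed algorithm for the number of steps that its time bound
allows when $W$ is replaced by $|Q|$. Declare the instance negative if the
algorithm answers ``no'' within this time, and positive otherwise. By
Lemma~\ref{lem:reduction}, this is correct.

For items (1) and (3) it takes polynomial time. For item (2) we have
$M=5\kappa=20m$ and $|\Aa|=N^{O(1)}$. The time is then
$f''(m)\,N^{o(m/\log m)}$ for some function $f''$, and Marx's theorem applies.
\end{proof}

For the level-$k$ test itself, the same construction gives an unconditional
bound without the logarithm.

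\begin{proposition}
For every even $r\ge2$ there is an automaton $\Aa$ with $M=10r$ such that
$\Aa^{-1}$ has an accepting run, but the algorithm of Theorem~\ref{thm:main}
with $\delta=1$ answers ``no'' if its level is lowered to any $k<M/5$.
\end{proposition}

\begin{proof}
Apply the construction with $\kappa=2r$ to one variable with one value and $r$
copies of the inequality $1\le1$. There are $2r=M/5$ probes, and the system has
a solution.

A set $S\subseteq\Dd(s_0)$ of size less than $2r$ leaves some probe
unconstrained, say a probe of inequality $i_0$. Take the timing of
Lemma~\ref{lem:budget} for $i_0$. Place $\mu_{i,1}$ at the midpoint for
$i\ne i_0$, and place $\mu_{i_0,1}$ at the end of its interval that gives the
other probe of $i_0$ the gap $\kappa+1$. This shows that $Z'\cap S$ is not
empty. All clocks exceed $M$ in $Z$ and $Z'$, so $Z\fleq^k_{s_0}Z'$, and
$(s_0,Z)$ is discarded. By~\eqref{eq:budget}, the state $s_r$ cannot be reached
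from $(s_0,Z')$ without taking $P$.
\end{proof}

\section{Conclusion}

The cost of diagonal constraints in forward analysis is governed by the
precision $M/\delta$ at which they are checked. At any fixed precision, the full
pruning power of the simulation for the guards and their tightened copies is
available in polynomial time, for both reachability and liveness. At unbounded
precision it is not available to any polynomial-time algorithm, unless
P $=$ NP. The same parameter bounds the constant that makes classical
extrapolation trustworthy.

Our results are theoretical, and we have not implemented the test. It improves
on the exact one only when $M/\delta$ is small compared with the number of
diagonal constraints. The algorithms are approximate, and
Theorem~\ref{thm:hard} shows that this cannot be avoided at the stated running
time. A logarithmic factor separates our upper and lower bounds on the exponent,
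and it is inherited from the lower bound for subgraph isomorphism.

Two extensions remain open. With clock updates that subtract constants, the
weights in the graph of a path need not stay bounded. With location prices, the
witnesses of optimality are flows, where Lemma~\ref{lem:split} deals with a
single closed walk.

\end{document}
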